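\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CF}{\mathrm{C}^*_r(\mathbb F_2)}

\begin{document}

\title{On single generation of $\mathrm{C}_r^*(\mathbb{F}_2)$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given that the element constructed by Elliott, Li, and Niu generates $\CF$. The main step is an averaging by polynomials in $v+v^*$, where $u, v$ are the free generators. The same step shows in a few lines that $(1+2u)(2+u)^{-1}(2+v)$ is also a generator.
\end{abstract}

\maketitle

\section{Introduction}

The generator problem, from Kadison's list of 1967 (see \cite{Ge}), asks if one operator suffices to generate any von Neumann algebra with separable predual; an affirmative solution was recently announced (\cite{OpenAI}). For separable C*-algebras, one element suffices in the stable case and in the unital $\mathcal Z$-absorbing case (\cite{OZ}, \cite{TW}), but not for every simple unital AH algebra (\cite{ELN-AH}). Elliott, Li, and Niu found an explicit generator of $\CF$ (\cite{ELN}). Single generation has since been obtained under various comparison hypotheses (\cite{BCC}, \cite{ELN-comp}, \cite{Ma}). The last two of these papers cover $\CF$, but by much longer arguments, which need strict comparison for this algebra (\cite{AGKEP}).

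This note gives an elementary proof of the main theorem of \cite{ELN}, which is the case $t=1/10$ of the following statement. Here, $u$ and $v$ are the free generators of $\mathbb F_2$.

\begin{thm}\label{thm-g}
Let $0<t<1/4$. Then $\CF$ is generated by
$$
g = u \exp\big(it(u^{-1}vuv + v^{-1}u^{-1}v^{-1}u)\big)(3+v+v^{-1}).
$$
\end{thm}

If one only wants to know that $\CF$ is singly generated, then there is a simpler generator, with a still shorter proof.

\begin{thm}\label{thm-f}
The C*-algebra $\CF$ is generated by
$$
f=(1+2u)(2+u)^{-1}(2+v).
$$
\end{thm}

The main difficulty is to pass from $v+v^*$ to $v$. In \cite{ELN}, this is done in an invariant subalgebra of $\mathrm{C}^*_r(\mathbb F_\infty)$, by constructing a Haar unitary from $v+v^*$ and applying an averaging theorem for conditional expectations on reduced free products. Here, all of this is replaced by the averages
$$
x\mapsto \frac1{2n}\sum_{k=1}^n (v^k+v^{-k})\,x\,(v^k+v^{-k}).
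$$
They do not converge to a conditional expectation, nor do they need to: the only element which has to survive is $v-v^*$, and for this element the sum telescopes. Theorem \ref{thm-f} dispenses, in addition, with the exponential, the Bessel coefficients, and the contraction argument of \cite{ELN}; its proof uses only Section \ref{sec-avg}. The free entropy estimates of \cite{ELN} are not considered in this note.

\subsubsection*{Acknowledgements}
The plan of recovering $v+v^*$ from the modulus of the generator, then $v$ by averaging, and finally $u$, is due to Elliott, Li, and Niu. The coefficient calculation and the contraction in Section \ref{sec-g} are shortened forms of their Lemmas 3.3--3.5 (\cite{ELN}). The use of orthogonal ranges in Lemma \ref{avg} goes back to Powers (\cite{Powers}) and Choi (Lemma 2.2 of \cite{Choi}). No result of these papers is assumed below.

\section{Reduced words and polynomial averages}\label{sec-avg}

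\subsection{Notation}
Identify each element of $\mathbb F_2$ with its left translation operator on $l^2(\mathbb F_2)$. Set
$$
N=\overline{\mathrm{span}}\,\big(\mathbb F_2\setminus\langle v\rangle\big)\subseteq \CF,
$$
a self-adjoint, norm-closed subspace, and write $x\equiv y$ if $x-y\in N$.

\subsection{An averaging property}
Put
$$
c_k=v^k+v^{-k} \quad\text{and}\quad T_n(x)=\frac1{2n}\sum_{k=1}^n c_kxc_k,\quad x\in\CF.
$$

\begin{lem}\label{avg}
If $x\equiv v-v^*$, then $T_n(x)\to v-v^*$ in norm.
\end{lem}

\begin{proof}
With $b_k=v^k-v^{-k}$, one has $c_kb_1c_k=2b_1+b_{2k+1}-b_{2k-1}$, and so
$$
T_n(b_1)=b_1+\frac{1}{2n}(b_{2n+1}-b_1)\to b_1=v-v^*.
$$
It remains to show that $T_n\to0$ pointwise on $N$. Since $\|T_n\|\leq2$, it is enough to consider a reduced word $s\notin\langle v\rangle$. Since $T_n(v^jsv^l)=v^jT_n(s)v^l$, one may assume that $s$ begins and ends with letters from $\{u,u^{-1}\}$.

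Let $P$ be the projection of $l^2(\mathbb F_2)$ onto the closed span of the reduced words which do not begin with $v^{\pm1}$ (the empty word included). If $r$ begins with $v^{\pm1}$, then $sr$ begins with $u^{\pm1}$. Thus $(1-P)s(1-P)=0$; that is,
\begin{equation}\label{split}
s=Ps+\big(Ps^*(1-P)\big)^*.
\end{equation}
The range of $c_kP$ is supported on the words whose maximal initial power of $v$ is $v^{\pm k}$, so these ranges are mutually orthogonal for $k=1,\dots,n$. By Pythagoras's theorem,
$$
\Big\|\sum_{k=1}^n c_kPyc_k\Big\|\leq 4\sqrt n
$$
for every operator $y$ with $\|y\|\leq 1$. Taking $y=s$ and $y=s^*(1-P)$, and using \eqref{split} and $c_k=c_k^*$, one obtains $\|T_n(s)\|\leq 4/\sqrt n\to0$.
\end{proof}

\begin{cor}\label{recover-v}
Let $A\subseteq\CF$ be a sub-C*-algebra containing $1$, $v+v^*$, and an element $x\equiv v-v^*$. Then $v\in A$.
\end{cor}

\begin{proof}
The recursion $c_{k+1}=c_1c_k-c_{k-1}$ shows that every $c_k$ is in $A$. Hence $v-v^*=\lim_n T_n(x)$ is in $A$, and so is $2v=(v+v^*)+(v-v^*)$.
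\end{proof}

\section{The element $g$ is a generator}\label{sec-g}

Fix $0<t<1/4$, and put
$$
z=u^{-1}vuv,\quad q=\exp\big(it(z+z^*)\big),\quad W=uq,\quad h=3+v+v^*,
$$
so that $g=Wh$. As $W$ is unitary and $h\geq1$, one has $h=(g^*g)^{1/2}$ and $W=gh^{-1}$. Therefore,
\begin{equation}\label{in-A}
1,\ v+v^*,\ W\in \mathrm{C}^*(g).
\end{equation}
One calculation is needed in order to apply Corollary \ref{recover-v}.

\begin{lem}\label{coefficient}
There is $\kappa>0$ such that
$$
W^*(v+v^*)W\equiv i\kappa(v-v^*).
$$
\end{lem}

\begin{proof}
Multiplying the power series of $e^{itz}$ and $e^{itz^{-1}}$, one obtains $q=\sum_{n\in\mathbb Z}a_nz^n$, where $\sum|a_n|<\infty$ and
$$
a_0=1-\frac{t^2}{1!\,1!}+\frac{t^4}{2!\,2!}-\cdots,\qquad
\frac{a_1}{i}=t-\frac{t^3}{1!\,2!}+\frac{t^5}{2!\,3!}-\cdots.
$$
Both series alternate with decreasing terms, so $\kappa:=a_0a_1/i>0$. Since $u^{-1}vu=zv^{-1}$,
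$$
W^*vW=q^*zv^{-1}q=\sum_{m,n\in\mathbb Z}\overline{a_m}\,a_n\,z^{1-m}v^{-1}z^n.
$$

The elements $u^{-1}vu$ and $v$ freely generate a subgroup of $\mathbb F_2$, as no cancellation occurs in an alternating product of words $u^{-1}v^ju$ and $v^k$ with $j,k\neq0$. Hence so do $z=(u^{-1}vu)v$ and $v$. It follows that $z^{1-m}v^{-1}z^n\in\langle v\rangle$ only if $m=1$ and $n=0$, and so
$$
W^*vW\equiv\overline{a_1}\,a_0\,v^*=-i\kappa v^*.
$$
Adding this relation to its adjoint gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-g}]
By \eqref{in-A}, Lemma \ref{coefficient}, and Corollary \ref{recover-v}, one has $v\in\mathrm{C}^*(g)$. Therefore, the map
$$
F(x)=W\exp\big(-it(x^*vxv+v^*x^*v^*x)\big)
$$
on the unitary group of $\CF$ takes unitaries of $\mathrm{C}^*(g)$ to unitaries of $\mathrm{C}^*(g)$. Also, $F(u)=Wq^*=u$.

For self-adjoint $a$ and $b$, the derivative of $r\mapsto e^{ira}e^{-irb}$ has norm $\|a-b\|$, and so $\|e^{ia}-e^{ib}\|\leq\|a-b\|$. For unitaries $x$ and $y$, one has $\|x^*vxv-y^*vyv\|\leq2\|x-y\|$, and hence
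$$
\|F(x)-F(y)\|\leq 4t\|x-y\|.
$$
Thus $\|F^n(1)-u\|\leq 2(4t)^n\to0$. So $\mathrm{C}^*(g)$ contains $u$ as well as $v$, and is equal to $\CF$.
\end{proof}

\section{A rational generator}

Put
\begin{equation}\label{mobius}
U=(1+2u)(2+u)^{-1}=2-3(2+u)^{-1}=\frac12-\frac32\sum_{j=1}^\infty\Big(-\frac u2\Big)^j,
\end{equation}
so that $f=U(2+v)$. Since $1+2u=u(2+u)^*$, the element $U$ is unitary.

\begin{proof}[Proof of Theorem \ref{thm-f}]
The element $f^*f=5+2(v+v^*)$ is invertible, so $\mathrm{C}^*(f)$ contains $1$ and $v+v^*$. By \eqref{mobius}, one has $f\equiv\frac12(2+v)$; that is,
$$
4f-4-(v+v^*)\equiv v-v^*.
$$
By Corollary \ref{recover-v}, $v\in\mathrm{C}^*(f)$. Then $\mathrm{C}^*(f)$ also contains $U=f(2+v)^{-1}$ and $u=3(2-U)^{-1}-2$, and so it is equal to $\CF$.
\end{proof}

\begin{rem}
Remark 3.6 of \cite{ELN} asks for an explanation of the formula for $g$, and Corollary \ref{recover-v} offers one. When $t=0$, the element $g=uh$ is fixed by the automorphism $u\mapsto u$, $v\mapsto v^{-1}$, and so it is not a generator. The factor $q$ breaks this symmetry in a way that can be seen modulo $N$, and it is close enough to $1$ to be removed afterwards by a contraction. In $f$, the element $v$ is visible modulo $N$ simply because $U$ has a non-zero constant term, and the M\"obius map $u\mapsto U$ is undone by a formula.
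\end{rem}

\end{document}
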